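# Equivalence and inclusion of colored Gaussian DAG models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A colored DAG specifies a linear Gaussian structural equation model in which some coefficients are equal and some error variances are equal. We determine when two colored DAGs define the same model, for arbitrary colorings and without assuming faithfulness. The answer extends the theorems of Verma–Pearl and Chickering and can be checked in polynomial time. When edges of one color share their head, we also prove the colored form of Meek's conjecture and obtain a consistent greedy search. We show that this conjecture fails for general colorings, that the existing search algorithm GECS is inconsistent, and that deciding whether a colored DAG has a faithful distribution is coNP-hard.

## 1. Introduction

A *colored DAG* $G$ is a DAG on a finite set $V$, together with a partition of its vertices and a partition of its edges into *classes*. Its model $M(G)$ is the set of covariance matrices of the systems
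$$X_j=\sum_{i\to j}\lambda_{ij}X_i+\varepsilon_j,\qquad \varepsilon_j\sim N(0,\omega_j)\text{ independent},$$
where $\lambda$ is constant on edge classes and $\omega>0$ is constant on vertex classes. The edge $i\to j$ has *tail* $i$ and *head* $j$. Forgetting directions but keeping the partitions gives the *colored skeleton*.

We call $G$ *blocked* if the edges of each class have a common head; the vertex classes may be arbitrary. It is *properly edge-colored* if all vertex classes are singletons and no edge class is a singleton. A *BPEC-DAG* is blocked and properly edge-colored.

### Previous results

Two uncolored DAGs have the same model exactly when they have the same skeleton and v-structures (Verma and Pearl [2]), or equivalently when they are connected by covered edge reversals (Chickering [3]). Chickering [4] proved Meek's conjecture, which describes model inclusion, and deduced the consistency of greedy equivalence search.

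For colored DAGs, the following cases were known.

- Peters and Bühlmann [5] proved identifiability when all variances are equal.
- Wu and Drton [6] characterized equivalence for a fixed vertex partition and uncolored edges.
- Boege, Kubjas, Misra and Solus [1] proved identifiability within the BPEC-DAGs, and within the DAGs having free variances and a single edge class of size at least two.
- Faithful distributions exist if only vertices [6] or only edges [1] are colored, but need not exist in general [1].

The paper [1] asks for a characterization of equivalence for edge-colored DAGs and for colored DAGs with faithful distributions. It also asks whether properly edge-colored DAGs are identifiable, whether Meek's conjecture has a colored version, whether its algorithm GECS is consistent, and which colored DAGs have faithful distributions. Garrote-López, Kushnerchuk and Solus [7] list the equivalence problem as open in July 2026, and treat constantly colored trees in [8].

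### New results

An edge class $e$ is a *matching class from $a$ to $b$* if $a\ne b$ are vertex classes and $e=\{i\to\pi(i):i\in a\}$ for a bijection $\pi:a\to b$. For another class $f$, its *shift along $e$* is the set of unordered pairs $\{k,i\}$ such that $k\to\pi(i)$ belongs to $f$.

- The matching class $e$ is **loose** if every other class with a head in $b$ has all its heads in $b$, and its shift along $e$ is a union of edge classes of the colored skeleton.
- It is **covered** if $\mathrm{pa}(\pi(i))=\mathrm{pa}(i)\cup\{i\}$ for all $i\in a$, and the resulting bijection
$$\{\text{edges with head in }a\}\to\{\text{edges outside }e\text{ with head in }b\},\qquad (k\to i)\mapsto(k\to\pi(i)),\tag{1}$$
respects classes. This means that both sets are unions of classes and each class maps onto a class.

Covered classes are loose. The **pattern** of $G$ is its colored skeleton, with directions retained exactly on the classes that are not loose. In an uncolored DAG, an edge is loose exactly when it lies in no v-structure.

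**Theorem 1 (equivalence).** For arbitrary colored DAGs $G,H$ on $V$, the following are equivalent.

- (a) $M(G)=M(H)$.
- (b) $G$ and $H$ have the same pattern.
- (c) $H$ is obtained from $G$ by successively reversing covered classes.

Thus equivalent colored DAGs are always Markov equivalent, even if their model contains no faithful distribution. A colored DAG is determined by its model exactly when it has no covered class. A properly edge-colored DAG has no matching class, so it is identifiable among *all* colored DAGs.

To *split* a class is to divide it into two nonempty classes. To *add* a class is to add a set of new edges as one new class, preserving acyclicity.

**Theorem 2 (colored Meek conjecture).** Let $G,H$ be blocked. Then $M(G)\subseteq M(H)$ if and only if $H$ can be reached from $G$, through blocked DAGs, by adding classes, splitting classes and reversing covered classes. Without blockedness this fails, even if all variances are free.

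Call $\Sigma\in M(G)$ *generic* if every colored DAG model containing $\Sigma$ contains $M(G)$. Almost all parameters give a generic $\Sigma$ (Section 2).

For a sample of size $N$, let BIC be the maximal log-likelihood minus $\frac12\log N$ times the number of classes. *Colored greedy equivalence search* starts at any blocked DAG. Each step consists of any number of covered reversals followed by one move that increases BIC. There are two phases, each continued until no step is possible.

1. *Forward:* add one edge as a new class, or split one edge or vertex off its class.
2. *Backward:* delete an edge class, merge two vertex classes, or merge two edge classes with the same head.

**Theorem 3 (learning).**

- (a) If $G$ is blocked and the data come from a generic $\Sigma\in M(G)$, this search returns a DAG with the pattern of $G$ with probability tending to 1. For a BPEC-DAG it returns $G$ itself.
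- (b) GECS is inconsistent on a nonempty open set of parameters of a five-vertex BPEC-DAG.

A distribution is *faithful* if all its conditional independences are d-separations.

**Theorem 4 (faithfulness).**

- (a) Suppose that for each vertex $v$, either $\{v\}$ is a vertex class or every edge class with a head at $v$ has all its heads at $v$. Then almost all distributions in $M(G)$ are faithful.
- (b) Deciding whether $M(G)$ contains a faithful distribution is coNP-hard, even with one edge class, four vertex classes and only one cycle in the skeleton.

So the faithfulness question has no polynomial-time criterion unless P = NP. We make no running-time claim in Theorem 3.

## 2. Proof of Theorem 1

Put $t_v=1/\omega_v$ and $T=\mathrm{diag}(t_v)$. Let $A_f$ be the adjacency matrix of an edge class $f$, and let $L_G$ be the span of these matrices. Then
$$K=\Sigma^{-1}=(I-\Lambda)T(I-\Lambda)^\top,\qquad \Lambda\in L_G.\tag{2}$$

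Fix a topological order. The coefficients and residual variances in the regression of each variable on its predecessors are smooth rational coordinates on the positive definite cone. On $M(G)$ they equal $\lambda$ and $\omega$, and $M(G)$ is defined by linear equations in them. Hence $M(G)$ is a manifold whose dimension is the number of classes, and its tangent spaces are obtained by differentiating (2).

If $M(G)\not\subseteq M(H)$, the parameters of $G$ giving points of $M(H)$ therefore lie in a proper algebraic subset. So almost all points are generic, and proper inclusion increases dimension.

We use the following intermediate condition.

> **(∗)** $G$ and $H$ have the same colored skeleton, and every class on which their orientations differ is loose in both.

Such a class is a matching class from some $a$ to some $b$ in $G$, and from $b$ to $a$ in $H$. We call it *reversed*.

**Lemma 5.** Reversing a covered class $e$ of $G$ gives a colored DAG $G'$ with the same model and the same loose classes.

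*Proof.* Each edge $i\to\pi(i)$ is the only directed path between its ends, and reversing it changes only their parent sets. So we can reverse the edges one at a time without creating a cycle. The class $e$ is covered in $G'$, so the situation is symmetric.

Write $P=A_e$, $s=t_a$, $t=t_b$, and let $\lambda$ be the coefficient of $e$. Set
$$s'=s+t\lambda^2,\qquad t'=st/s',\qquad \lambda'=t\lambda/s'.$$
Let $T'$ be $T$ with $s,t$ replaced by $s',t'$. Put $U=I-\lambda P$ and $U'=I-\lambda'P^\top$. A $2\times2$ computation on each pair $\{i,\pi(i)\}$ gives
$$UTU^\top=U'T'U'^\top.\tag{3}$$
Thus $J=U^{-1}U'=(I+\lambda P)(I-\lambda'P^\top)$ satisfies $JT'J^\top=T$.

By (1), the span of the $A_f$ with $f\ne e$ is closed under right multiplication by $P$ and $P^\top$, hence by $J$. For $N$ in this span,
$$(U-N)T(U-N)^\top=(U'-NJ)T'(U'-NJ)^\top.$$
This gives $M(G)\subseteq M(G')$, and symmetry gives equality.

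Finally, let $g\ne e$ be loose in $G$. A new condition arises in $G'$ only if the heads of $g$ form $a$: the shift of the reversed $e$ along $g$ must be a union of classes. That shift is the image of $g$ under (1), which is a class. The converse follows by symmetry. ∎

**Lemma 6.** If $G\ne H$ satisfy (∗), some reversed class is covered in $G$.

*Proof.* Write $e(y)$ for the partner of $y$ in a matching class $e$.

*Claim.* Suppose the heads of two distinct reversed classes $e,f$ form the same vertex class $b$, in $G$ or in $H$. Then the pairs $\{e(y),f(y)\}$, $y\in b$, are edges. In $G$ they are all directed from $e(y)$ to $f(y)$, or all the other way.

We show that they lie in one class and are uniformly directed in one of the graphs. By (∗) they are then uniformly directed in both. By symmetry, assume the common heads occur in $G$.

The pairs are edges because $e$ is loose in $G$. Exchanging $e,f$ if necessary, suppose $e(y_0)\to f(y_0)$ in $H$, in a class $g$. This edge has no end in $b$, so $g\ne f$. In $H$, the shift of $g$ along $f$ contains $\{e(y_0),y_0\}$. By looseness it contains every $\{e(y),y\}$. Since $e(y)\notin b$, this says that $e(y)\to f(y)$ belongs to $g$ in $H$ for every $y$. The claim follows.

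Now follow Chickering's choice [3]. In a topological order of $G$, let $y$ be the first head of a reversed edge, and let $x$ be the last vertex for which $x\to y$ is reversed. Let $e=\{i\to\pi(i)\}$, from $a$ to $b$, be the class of $x\to y$. No reversed edge has its $G$-head in $a$, since otherwise $x$ would also be such a head.

There is no path $i\to k\to\pi(i)$ in $G$. Indeed, since $H$ is acyclic, one of its edges would lie in a reversed class $f\ne e$.

- If this is $k\to\pi(i)$, the claim gives $x\to f(y)\to y$ in $G$, contradicting the choice of $x$.
- If it is $i\to k$, the claim gives $x\to f(x)\to y$ in $G$, contradicting the choice of $y$.

A parent $k\ne i$ of $\pi(i)$ is adjacent to $i$ by looseness in $G$, so it is a parent of $i$. Conversely, if $k\to i$ in $G$, then $k\to i$ in $H$. Looseness in $H$ makes $k$ adjacent to $\pi(i)$, and acyclicity gives $k\to\pi(i)$ in $G$. So (1) is a bijection.

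By looseness in $H$, its domain is a union of classes, each mapping onto a union of classes. Looseness in $G$ gives the same for its inverse. Hence it maps classes onto classes. ∎

**Lemma 7.** If $M(G)=M(H)$, then (∗) holds.

*Proof.* We compare tangent spaces in the coordinates $K$. Write $\mathrm{Sym}(Z)=Z+Z^\top$. Primes refer to $H$.

**Step 1: the colored skeletons agree.** The diagonal points of a model are those with $\Lambda=0$, so the vertex partitions agree. Comparing tangent spaces at $K=T$ gives
$$\mathrm{Sym}(L_GT)=\mathrm{Sym}(L_HT).$$
At $T=I$, both sides are spanned by 0/1 matrices with disjoint supports. So the skeletons and edge partitions agree.

For general $T$, it follows that $t_{G\text{-head}}/t_{H\text{-head}}$ is constant on each edge class. A class $f$ containing a reversed edge is therefore of one of two types:

- (i) all its edges are reversed and run, in $G$, from one vertex class $a$ to another class $b$;
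- (ii) each of its reversed edges has both ends in one vertex class.

**Step 2: reversed classes are matching classes.** Consider the curve $T=I$, $\Lambda=\eta A_f$. Its $H$-coefficients are $\Lambda'=\eta A'_f+O(\eta^2)$. From $K_{vv}=t_v+\sum_k\lambda_{vk}^2t_k$ we get
$$t'_v=1+\eta^2\delta(v)+O(\eta^3),$$
where $\delta(v)$ is the outdegree minus the indegree of $v$ among the reversed edges of $f$, oriented as in $G$. So $\delta$ is constant on vertex classes.

This excludes type (ii), since an acyclic graph with an edge has vertices with both signs of $\delta$. In type (i), all vertices of $a$ have the same positive outdegree in $f$, and all vertices of $b$ have the same positive indegree.

Let $F$ be the union of all reversed classes from $a$ to $b$, and let $d$ be its indegree on $b$. Take $T=I$, with coefficients 1 on $F$ and 0 elsewhere. Each $X_j$ with $j\in b$ has variance $d+1$. The variables outside $a\cup b$ are independent of those inside.

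In a topological order of $H$, the first vertex of $a\cup b$ lies in $b$, and its residual variance is $d+1$. Thus every $X_j$ with $j\in b$ has residual variance $d+1$ and is uncorrelated with its predecessors. Consequently no two vertices of $b$ share an $F$-parent.

So $F$ is a disjoint union of stars with $d$ leaves. In the order of $H$, each center precedes its leaves. The first leaf has residual variance $1-1/(d+1)$, and a second leaf would have $1-1/d$. All leaves lie in $a$, so $d=1$. Hence $F$ is a perfect matching and consists of a single class.

**Step 3: reversed classes are loose.** Fix a reversed class $e$ from $a$ to $b$. We compare tangent spaces at the point (3), using the notation introduced there.

Call the pairs $\{i,\pi(i)\}$ and the remaining singletons *cells*. Varying $T$ or the coefficient of $e$ changes $K$ only within cells. Derivatives in the other coefficients vanish within cells. Let $f\ne e$, and note that $T'U'^\top=T'-t\lambda P$. The $H$-derivative in direction $f$ is tangent to the model of $G$, so
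$$\mathrm{Sym}\big(A'_f(T'-t\lambda P)\big)=\mathrm{Sym}(Y-\lambda YP^\top)$$
for some $Y\in L_GT$ that vanishes on $e$.

Order $V$ topologically for $G$. Let $\mathrm{up}(Z)$ be the strictly upper triangular part of $\mathrm{Sym}(Z)$. On upper triangular matrices vanishing within cells, define $\Phi(Y)=\mathrm{up}(YP^\top)$. This operator moves the entry at $(k,\pi(i))$ to the pair $\{k,i\}$ and discards entries in columns outside $b$. It preserves nonnegativity. It also lowers the number of ends in $b$, so $\Phi^3=0$. Therefore
$$Y=(1+\lambda\Phi+\lambda^2\Phi^2)\,\mathrm{up}\big(A'_f(T'-t\lambda P)\big)\in L_GT.\tag{4}$$

Suppose $f$ has an edge $\alpha$ with $G$-head in $b$, and an edge $\beta$ with $G$-head in a class $c\ne b$. By Step 2, $f$ is not reversed. By (4), $t_cY_\alpha=tY_\beta$.

The only nonpolynomial entry of $T'$ is $t'=st/(s+t\lambda^2)$. Thus $Y-t'Z$ is polynomial in $\lambda$ and $T$, where
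$$Z=(1+\lambda\Phi+\lambda^2\Phi^2)(A_fI_b)$$
and $I_b$ is the coordinate projection onto $b$. It follows that $s+t\lambda^2$ divides the polynomial $st(t_cZ_\alpha-tZ_\beta)$.

Substitute $\lambda=t=1$ and $s=t_c=-1$, which is consistent even if $c=a$. We obtain $Z_\alpha+Z_\beta=0$. But at $\lambda=1$ we have $Z_\alpha\ge1$ and $Z_\beta\ge0$, a contradiction.

So a class $f\ne e$ with a $G$-head in $b$ has all its $G$-heads in $b$. It has no $H$-head in $a$, because $e$ is the only reversed class from $a$ to $b$. Hence $A'_fP=0$.

Now put $T=I$ in (4), so that $T'=I+O(\lambda^2)$. Differentiating at $\lambda=0$ gives $\Phi(A_f)\in L_G$. The support of $\Phi(A_f)$ is the shift of $f$ along $e$, which is therefore a union of classes. Thus $e$ is loose in $G$, and by symmetry in $H$. ∎

*Proof of Theorem 1.* By Lemma 5, (c) implies (a) and (b). Condition (∗) follows from (a) by Lemma 7, and from (b) by definition. Given (∗), reverse the class supplied by Lemma 6. By Lemma 5 this preserves (∗), and it reduces the number of reversed classes. Induction gives (c). ∎

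## 3. Walk expansions and the proof of Theorem 4

A *walk* may repeat vertices and traverse edges in either direction. An interior occurrence of a vertex is a *collider* if both incident edges point into it. An occurrence, possibly an endpoint, is a *top* if no incident edge of the walk points into it. Given $C\subseteq V$, a walk is *open* if its interior occurrences are colliders exactly when they lie in $C$.

We use the standard equivalence of three statements for distinct $i,j\notin C$ (see [9]):

- $i$ and $j$ are d-connected given $C$;
- an open walk joins them;
- a path avoiding $C$ joins them in the moral graph on $\{i,j\}\cup C$ and its ancestors.

Give a walk $w$ the weight
$$\mathrm{wt}(w)=(-1)^{\#\text{colliders}}\ \prod_{\text{steps}}\lambda\ \prod_{\text{tops}}\omega\ \prod_{\text{colliders}}\omega^{-1}.$$

**Lemma 8.** For small $\Lambda$ and $i,j\notin C$, $\mathrm{Cov}(X_i,X_j\mid X_C)$ is the total weight of the open walks from $i$ to $j$. For $k\in C$, the coefficient of $X_k$ in $E[X_i\mid X_C]$ is $\omega_k^{-1}$ times the total weight of the open walks from $i$ to $k$.

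*Proof.* Let $R=V\setminus C$. Then $K_{RR}=\Gamma^{-1}+Q$, where
$$\Gamma=(I-\Lambda_{RR})^{-\top}T_R^{-1}(I-\Lambda_{RR})^{-1},\qquad Q=\Lambda_{RC}T_C\Lambda_{RC}^\top.$$
The matrix $\Gamma$ enumerates colliderless walks in $R$, and $-Q$ enumerates passages through a collider in $C$. So $K_{RR}^{-1}=\sum_m(-\Gamma Q)^m\Gamma$ gives the first statement. The second follows from
$$-K_{RR}^{-1}K_{RC}=\sum_m(-\Gamma Q)^m\Big[(I-\Lambda_{RR})^{-\top}\Lambda_{CR}^\top+\Gamma\Lambda_{RC}T_C(I-\Lambda_{CC}^\top)\Big].\qquad∎$$

Conditional covariances are rational in the parameters. So if none of those belonging to a d-connected triple vanishes identically, almost all distributions are faithful. Otherwise no distribution is faithful.

*Proof of Theorem 4(a).* Consider an open walk between $i,j\notin C$. Its monomial determines how often it visits each $v\in C$. If $\{v\}$ is a vertex class, this number is minus the exponent of $\omega_v$. Otherwise it is half the total degree in the classes with head $v$. So the monomial determines the sign, and nothing cancels. ∎

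*Proof of Theorem 4(b).* We use the cancellation behind the five-vertex example in [1, §5.1]. The following problem, three-dimensional matching, is NP-complete [10]. We are given triples, each with one element in each of
$$\{1,\dots,n\},\qquad\{n+1,\dots,2n\},\qquad\{2n+1,\dots,3n\},$$
and must decide whether $n$ of them are disjoint. Put $r=3n$.

Start with an edge $u\to w$. A *leg* of length $\ell$ at $u$ is a path $x_\ell\to\dots\to x_1\to u$ on new vertices, where $x_d$ has *depth* $d$. Legs at $w$ are defined likewise. Attach:

- at $u$, a red *main* leg of length $r$, and $n$ white legs of length $r$;
- at $w$, a white *main* leg of length $r-1$;
- at $w$, for each triple, a leg of length $r$ that is red at the three depths in the triple and white elsewhere.

Add a vertex $o$ as a parent of the deepest vertices of the two main legs. The vertex classes are $\{o\}$, $\{u,w\}$, red and white. All edges form one class, with coefficient $\lambda$. The skeleton has one cycle, of length $2r+2$, on which $o$ is opposite $u$.

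*Only the pair $\{o,u\}$ can violate faithfulness.* Let $i,j$ be d-connected given $C$. A shortest open walk between them revisits neither an endpoint nor a vertex of $C$.

It also never backtracks, except possibly as $u\to w\leftarrow u$. A backtrack $x\leftarrow y\to x$ could simply be deleted. In a backtrack $x\to y\leftarrow x$ with $x\ne u$, the vertex $x$ and its ancestors each have at most one parent. The walk therefore descends and climbs along the same path. Deleting the excursion below the lower of the two neighboring tops leaves a shorter open walk.

Hence all colliders of a shortest open walk lie in $\{u,w\}$, and its only possible interior top is $o$. If $u\notin\{i,j\}$, the exponent of $\omega_u=\omega_w$ is minus the number of colliders. So the terms of lowest degree in $\lambda$ cannot cancel.

If $i=u$, a shortest open walk neither backtracks nor returns to $u$, so it is a path. Two different paths from $u$ to $j$ have equal length only if $j=o$. Thus identical vanishing requires $\{i,j\}=\{o,u\}$ and both paths open. That is, $w\in C$ and $C$ misses the main legs.

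*The pair $\{o,u\}$.* For such $C$, call a leg vertex *exposed* if neither it nor a shallower vertex of its leg is in $C$. Put
$$D_u=\omega_u+\sum_{x\text{ exposed at }u}\lambda^{2\,\mathrm{depth}(x)}\omega_x,$$
and define $D_w$ likewise. After integrating out the exposed variables, the factors of the density involving $x_u$ are
$$\exp\Big(-\frac{(x_u-\lambda^{r+1}x_o-c_1)^2}{2D_u}\Big)\quad\text{and}\quad\exp\Big(-\frac{(x_w-\lambda x_u-\lambda^rx_o-c_2)^2}{2D_w}\Big),$$
where $c_1,c_2$ depend only on $x_C$. The coefficient of $x_ox_u$ in the exponent is $\lambda^{r+1}(D_u^{-1}-D_w^{-1})$. So $X_o\perp X_u\mid X_C$ holds identically exactly when, at each depth, the two sides have equally many exposed vertices of each color.

Suppose they do. Then exactly one red vertex is exposed at $w$ at each depth. Those at depths above $2n$ lie on $n$ different legs. All red vertices of these legs are exposed, so their triples are disjoint.

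Conversely, suppose $n$ triples are disjoint. Let $C$ consist of $w$, the depth-one vertices of the unused triple legs, and the deepest vertex of one white leg at $u$. Each side then exposes one red vertex at every depth, $n$ white vertices at each depth less than $r$, and $n-1$ at depth $r$.

So the model has no faithful distribution exactly when the instance has a solution. ∎

## 4. Proof of Theorem 2

The three moves preserve or enlarge the model, which gives one direction. For the other, number $V=[n]$ in a topological order of $H$. We first translate inclusion into combinatorial conditions.

For a blocked $G$, let $L_G(z)$ be spanned by the indicator vectors of the tail sets of the classes with head $z$. Put $W_G(z)=L_G(z)+\mathbb R\mathbf 1_z$. Both spaces are closed under coordinatewise multiplication.

Write $\mathrm{fam}(z)=\mathrm{pa}(z)\cup\{z\}$, and let $\mathrm{An}(v)$ consist of $[v]$ and its ancestors in $G$. For fixed $v$, *link* two vertices of $\mathrm{An}(v)$ if their families share a vertex $\ge v$. The *active* vertices $\mathrm{Act}(v)$ form the component of $v$ in this link graph.

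By the moral graph criterion, $z$ is active exactly when a new parent of $z$ would be d-connected to $v$ given $[v-1]$. Define
$$B_G(v)=\sum_{z\in\mathrm{Act}(v)}W_G(z)\big|_{[v-1]}.$$

**Lemma 9.** As $\Sigma$ ranges over $M(G)$, the coefficient vectors $\beta_v$ of the regression of $X_v$ on $X_{<v}$ span $B_G(v)$.

*Proof.* Take $C=[v-1]$ and $\theta\in\mathbb R^C$. Let $\theta(f)$ be the sum of $\theta_k$ over the tails $k<v$ of a class $f$. Sorting the walks of Lemma 8 by their last step gives
$$\langle\beta_v,\theta\rangle=\sum_{k<v}\theta_kp_k+\sum_f\theta(f)q_f.\tag{5}$$
Here $p_k$ sums $\mathrm{wt}/\omega_k$ over open walks from $v$ ending with an edge into $k$. The series $q_f$ sums $\mathrm{wt}/\omega_k$ over those ending with a backward step along $f$ to a fixed tail $k<v$. It does not depend on the choice of that tail.

The sum $p_k$ is nonempty exactly when $k$ is active, and $q_f$ is nonempty exactly when the head of $f$ is active. So (5) vanishes if $\theta\perp B_G(v)$. We prove the converse.

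Since $G$ is blocked, the monomial of a walk determines the number of its edges with each head. It thus determines the number of colliders, and no cancellation occurs within one $p_k$ or $q_f$. The monomials of $p_k$ are the only ones in (5) with odd total degree in the classes with head $k$. So if (5) vanishes identically, then $\theta_k=0$ for all active $k<v$, and the first sum is zero.

Call $f$ *bad* if $\theta(f)\ne0$. Call a walk *terminal* if it contributes to $q_f$ for a bad $f$. We must show that no terminal walk exists. Note that any open walk from $v$ ending with a backward bad step becomes terminal, with the same classes, after changing its last vertex.

Suppose $S$ is an inclusion-minimal set of classes that carries a terminal walk. If $S$ contains only one bad class, the monomial of this walk cannot cancel in (5). So assume it contains at least two.

Let $w$ be any terminal walk on $S$. Its first bad step is forward, since otherwise truncation would contradict minimality. After that step, $w$ continues forward to a collider. Let $w_0$ be the initial segment ending there.

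Follow $w_0$, then retrace it until one bad step has been made. This produces a terminal walk $\hat w$ using only the classes of $w_0$. By minimality, $w_0$ uses all of $S$. Hence *every terminal walk on $S$ uses its last class at least twice*.

The bad steps of $w_0$ lie on a directed path, so they have different heads and different classes. Thus $\hat w$ uses each bad class other than its last exactly once. Its monomial therefore occurs in $q_f$ for only one bad $f$, and cannot cancel. This is a contradiction. ∎

Call $v$ *settled* in $G$ if it has no parent $>v$ and no descendant $<v$. In that case $\mathrm{Var}(X_v\mid X_{<v})=\omega_v$.

**Lemma 10.** Let $G$ be blocked and $u<v$. If $\mathrm{Var}(X_u\mid X_{<u})=\mathrm{Var}(X_v\mid X_{<v})$ throughout $M(G)$, then $u,v$ are settled and lie in one vertex class.

*Proof.* As in [6], we set most coefficients to zero. Write $G_S$ for the subgraph keeping only a set $S$ of edge classes. Taking $S=\emptyset$ shows that $u,v$ lie in one class, with variance $\omega$.

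Suppose one of them has a later parent, and keep only the class of that edge. Its residual variance then exceeds $\omega$. The other vertex is a source and has residual variance at most $\omega$. So neither has a later parent.

For $x\in\{u,v\}$, the residual variance is now $\mathrm{Var}(\varepsilon_x\mid X_{<x})$. This is identically $\omega$ on $M(G_S)$ exactly when $x$ has no earlier descendant in $G_S$. So for each $S$, either both or neither of $u,v$ have an earlier descendant in $G_S$.

Suppose both do, with $S$ minimal. The two directed paths to earlier descendants each use all of $S$. By blockedness and acyclicity, after their starting points they visit the same vertices $k_1,\dots,k_m$ in the same order, with $k_m<u$. By minimality, $u$ and $v$ are sources of $G_S$ whose only child is $k_1$, through the same class.

Exchanging $u$ and $v$ thus preserves the distribution. They are also d-connected given $[u-1]$. By Theorem 4(a), for almost all parameters of $G_S$,
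$$\mathrm{Var}(X_u\mid X_{<u})=\mathrm{Var}(X_v\mid X_{<u})>\mathrm{Var}(X_v\mid X_{\le u})\ge\mathrm{Var}(X_v\mid X_{<v}),$$
a contradiction. ∎

By Lemmas 9 and 10, $M(G)\subseteq M(H)$ is equivalent to the following two conditions.

- **(I)** $B_G(v)\subseteq L_H(v)$ for every $v$.
- **(II)** Each nonsingleton vertex class of $H$ lies in a vertex class of $G$ and consists of vertices settled in $G$.

We now reverse edges toward the target order. For uncolored graphs this strategy appears in [11, 12], and our choice of edge follows [4].

**The basic step.** First split the vertex classes of $G$ until they equal those of $H$. This preserves (I) and (II).

Let $m(x)$ be the least vertex reachable from $x$, including $x$ itself. Suppose some $y$ has $m(y)<y$, and take the largest such $y$. Among its children $z$ with $m(z)=m(y)$, take the first in a topological order of $G$.

Maximality of $y$ gives $z<y$. There is no other directed path from $y$ to $z$, since its second vertex would be a child preceding $z$ with the same value of $m$. Neither $y$ nor $z$ is settled, so both are singleton vertex classes by (II).

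Partition $(\mathrm{pa}(y)\cup\mathrm{pa}(z))\setminus\{y\}$ into *atoms* by recording, for each vertex, the class of its edge to $y$ and the class of its edge to $z$. Absence of an edge counts as a separate value. Split and add classes so that the tail sets at $y$ are the atoms, and those at $z$ are the atoms and $\{y\}$. No cycle arises, because $y\to z$ was the only directed path from $y$ to $z$.

The class $\{y\to z\}$ is now covered. Reverse it and call the result $G'$.

**The step preserves (I) and (II).** Primes now refer to $G'$. Only the families of $y,z$ change, and both new families lie in $\mathrm{fam}(y)\cup\mathrm{fam}(z)$. The set $\mathrm{An}(v)=\{x:m(x)\le v\}$ contains both or neither of $y,z$. It thus remains closed under taking parents, so
$$\mathrm{An}'(v)\subseteq\mathrm{An}(v).\tag{6}$$
In particular, a vertex with no earlier descendant still has none. Settled vertices stay settled, which gives (II). For (I) there are three cases.

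- *$v<m(y)$.* Then $y,z\notin\mathrm{An}(v)$, and $B_G(v)$ is unchanged.
- *$v>y$.* By maximality and (6), $\mathrm{An}'(v)=[v]$ and $\mathrm{An}'(v-1)=[v-1]$. So $\mathrm{Act}'(v)=\{v\}$, and $W_G(v)$ is unchanged.
- *$m(y)\le v\le y$.* In $G$, the vertices $y,z$ lie in $\mathrm{An}(v)$ and are linked through $y$. Hence $\mathrm{Act}'(v)\subseteq\mathrm{Act}(v)$, and if the former contains $y$ or $z$, the latter contains both. The spaces $W_{G'}(y)$ and $W_{G'}(z)$ lie in the span of coordinatewise products of vectors in $W_G(y)+W_G(z)$. Since $L_H(v)$ is closed under such products, (I) persists.

**Termination.** The vertex $y$ has lost a child and gained none. By (6), no larger vertex has acquired an earlier descendant. So after finitely many steps all edges agree with the numbering.

At that point (I) gives $L_G(v)\subseteq L_H(v)$ for all $v$. Every edge class of $G$ is then a union of classes of $H$, and splitting and adding classes produces $H$.

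**Failure without blockedness.** Let all variances be free. Let $G$ consist of $1\to2\to3$ and $4\to5\to6$, with coefficients $\alpha,\beta$ in that order on both paths. Let $H$ have the edges
$$1\to3,\quad1\to2,\quad3\to2,\qquad4\to6,\quad4\to5,\quad6\to5,$$
with $\{1\to3,\,4\to6\}$ its only nonsingleton class. On $M(G)$, the $H$-coefficients of the first three edges are
$$\alpha\beta,\qquad\frac{\alpha\omega_3}{\omega_3+\beta^2\omega_2},\qquad\frac{\beta\omega_2}{\omega_3+\beta^2\omega_2}.$$
The other three are the same with $\omega_5,\omega_6$ in place of $\omega_2,\omega_3$. Hence $M(G)\subseteq M(H)$.

The graph $H$ has no covered class, so a sequence of moves reaching it would end with an addition or a split. But on $M(G)$ its five edge parameters are distinct nonzero functions, and its six variances are distinct functions (set $\alpha=\beta=0$). Undoing the last move would thus give a model not containing $M(G)$. So no sequence exists. ∎

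## 5. Proof of Theorem 3

For a blocked $H$, put
$$r_v=\min_{\beta\in L_H(v)}\mathrm{Var}_\Sigma\big(X_v-\langle\beta,X\rangle\big),\qquad \ell_H(\Sigma)=-\frac12\sum_a|a|\log\Big(\frac1{|a|}\sum_{v\in a}r_v\Big),$$
where $a$ runs over the vertex classes. Up to a constant independent of $H$, the maximal log-likelihood is $N\ell_H(\hat\Sigma)$, where $\hat\Sigma$ is the sample covariance. The function $\ell_H$ is continuous. It is at most $-\frac12\log\det\Sigma$, with equality exactly on $M(H)$.

With probability tending to 1, the following hold for all of the finitely many pairs $H,H'$.

1. If $\ell_{H'}(\Sigma)>\ell_H(\Sigma)$, then $H'$ has larger BIC. This follows from $\hat\Sigma\to\Sigma$.
2. If both models contain $\Sigma$ and $H'$ has fewer classes, then $H'$ has larger BIC. Indeed, both maximal log-likelihoods lie between the log-likelihood at $\Sigma$ and the unrestricted maximum, which differ by $O_P(1)$.

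**Proof of (a).** We work on this event. Suppose $\Sigma\notin M(H)$, and fix a topological order of $H$.

If the optimal residual at some $v$ is correlated with a predecessor $X_k$, then adding $k\to v$, or splitting it off its class, lowers $r_v$. Otherwise all optimal residuals are the true regression residuals, so $r_v$ must be nonconstant on some vertex class. Splitting off a vertex whose $r_v$ differs from the class mean then increases $\ell_H$, by strict concavity of the logarithm.

In either case a forward step is available. So the forward phase ends with $\Sigma\in M(H)$. By property 1, the backward phase preserves this. Genericity gives $M(G)\subseteq M(H)$.

If the inclusion is proper, take a sequence from Theorem 2. Undo its final covered reversals and then its last addition or split. This is a backward step to a model that contains $\Sigma$ and has fewer classes, so it increases BIC by property 2. Hence the search stops only when $M(H)=M(G)$, and Theorem 1 applies. ∎

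**Proof of (b).** GECS [1, §6] searches through BPEC-DAGs and never decreases BIC. Starting from the empty graph, it first adds the best class of two edges with a common head. Its only move that reverses an edge places that edge in an already existing class.

Consider the BPEC model with sources $4,5$ and
$$X_1=X_4+X_5+\varepsilon_1,\qquad X_2=-(X_4+X_5)+\varepsilon_2,\qquad X_3=-(X_1+X_2)+\varepsilon_3,$$
where $\omega_3=\delta$ and all other error variances are 1. For $\{i,j,k\}=\{1,2,3\}$, let $c_i$ be the class $\{j\to i,\,k\to i\}$. The true graph contains $c_3$.

As $\delta\to0$, the covariance matrix decreases to a matrix whose kernel is spanned by $(1,1,1,0,0)$. Hence, for a BPEC-DAG $H$, we have $\ell_H\to\infty$ if some $c_i$ is a class of $H$. Otherwise all $r_v$ stay bounded away from zero, and $\ell_H$ stays bounded.

Adding $c_1$ or $c_2$ to the empty graph increases $\ell$ by $\frac12\log\frac{3+\delta}{\delta}$. Adding $c_3$ increases it by only $\frac12\log\frac{2+\delta}{\delta}$. Fix $\delta$ small. With probability tending to 1, GECS first adds $c_1$ or $c_2$, and every later graph has some $c_i$ as a class.

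Passing from $c_i$ to $c_j$ in one move requires reversing $j\to i$. The reversed edge would join an existing class, which would then have at least three edges and so could not be $c_j$. Thus GECS never reaches $c_3$.

Only finitely many strict inequalities between values of $\ell$ were used. They persist on an open set of parameters. ∎
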